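\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HD}{\mathcal H\Delta}
\newcommand{\ox}{\overline x}

\begin{document}

\title[The periodic two-dimensional Benjamin-Ono equation]
{An Elementary Proof of Local Well-posedness for the\\
Periodic Two-dimensional Benjamin-Ono Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the equation
$$u_t+\HD u+uu_x=0,\qquad (x,y)\in\T^2,$$
with $\mathcal H$ the Hilbert transform in $x$, is locally well-posed in
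$H^s(\T^2)$ for every $s>3/2$. This contains the theorem of Bustamante,
Jim\'enez Urrea and Mej\'{\i}a for $s>7/4$, and reaches the range obtained by
Schippa and by Ria\~no with short-time function spaces. The proof rests on the
explicit formula for the heat kernel and on $L^2$ energy inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the initial value problem (IVP)
\begin{equation}\label{BO}
\left.\begin{aligned}
u_t+\HD u+uu_x&=0,\qquad (x,y)\in\T^2,\\
u(x,y,0)&=u_0(x,y),
\end{aligned}\right\}
\end{equation}
for a real function $u$, where $\T^2=\R^2/(2\pi\Z)^2$. The operators
$\mathcal H$ and $\Delta$ multiply the Fourier coefficient of index $(m,n)$ by
$-i\sgn(m)$ and by $-(m^2+n^2)$, respectively, and $\sgn(0)=0$.

Pelinovsky and Shrira \cite{PS} introduced this model for long waves in shear
flows, and it is also known as the Shrira equation. Its solutions that do not
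depend on $y$ solve the Benjamin-Ono (BO) equation, for which well-posedness is
now known in $H^s$, $s>-1/2$, on the circle \cite{GKT} and on the line
\cite{KLV}. Those results use complete integrability.

In two dimensions, the classical theory of quasilinear equations \cite{Ka} gives
local well-posedness (LWP) for $s>2$, the range in which the $H^s$ norm controls
$\|\nabla u\|_{L^\infty}$. To go lower one has to use dispersion. In the plane,
Bustamante, Jim\'enez Urrea and Mej\'{\i}a \cite{BJM1} reached $s>3/2$.

On $\T^2$, the same authors \cite{BJM} proved LWP for $s>7/4$ and data of zero
mean in $x$. They derive a Strichartz estimate from Poisson summation, Dirichlet
approximation and Weyl's inequality. They combine it with periodic Kato-Ponce
commutator and product estimates, with Kato's theory, and with the Bona-Smith
argument \cite{BS}. Schippa \cite{S} lowered the threshold to $s>3/2$ and removed
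the condition on the mean, by means of bilinear Strichartz estimates in
short-time $U^p/V^p$ spaces. Ria\~no \cite{R} gave a second proof of that result,
in the short-time Bourgain spaces of \cite{IKT}.

Our purpose is to prove the following theorem by elementary means. The range of
$s$ is that of \cite{S,R}; the contribution is the proof.

\begin{Theorem}\label{TP}
Let $s>3/2$. There is $c_s\in(0,1]$ with the following property. Let $R\geq0$ and
$T=T(R):=c_s(1+R)^{-2}$. For every real $u_0$ with $\|u_0\|_{H^s(\T^2)}\leq R$,
the IVP \eqref{BO} has exactly one solution $u\in C([0,T];H^s(\T^2))$. This
solution satisfies
$$u,\ u_x,\ u_y\in L^2([0,T];L^\infty(\T^2))\subset L^1([0,T];L^\infty(\T^2)),$$
and the map $u_0\mapsto u$ is continuous from the ball
$\{\|u_0\|_{H^s}\leq R\}$ into $C([0,T];H^s(\T^2))$.
\end{Theorem}

\begin{remark}
Theorem 1.1 of \cite{BJM} follows with $T=T(\|u_0\|_{H^s})$. Indeed, given
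$T'<T$, choose $R>\|u_0\|_{H^s}$ with $T(R)\geq T'$. The open ball of radius $R$
is then a neighborhood of $u_0$ on which the flow is continuous with values in
$C([0,T'];H^s)$. The condition $\int_\T u_0\,dx=0$ is not needed. If it holds, it
is preserved, because the equation gives $\partial_t\widehat u(0,n)=0$.
\end{remark}

The proof has two parts. The first bounds $\|\nabla u\|_{L^2_TL^\infty}$ in terms
of $\|u\|_{L^\infty_TH^s}$. The jump of $\sgn(m)$ is what leads to Weyl sums in
\cite{BJM}. We avoid it by splitting the datum according to the sign of $m$
\emph{before} forming any kernel, which costs nothing in $L^2$. Only the
Schr\"odinger group is then left. With a Gaussian in place of a frequency cutoff,
its kernel is a periodized Gaussian, and we simply bound each term by its modulus.

The second part is an energy inequality for the high-frequency tails $Q_ju$, that
is, the parts of $u$ with frequencies above $4^j$ (Lemma \ref{EE}):
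$$\frac d{dt}\|Q_ju\|_{L^2}\leq C_0\|\nabla u\|_{L^\infty}\|Q_{j-1}u\|_{L^2}.$$
Each tail is driven by the preceding one alone. An induction on $j$ therefore
bounds the $H^s$ norm and, at the same time, shows that high frequencies stay
uniformly small. As a result, convergence in $L^2$ implies convergence in $H^s$.
This yields both the convergence of the Galerkin approximations and the
continuity of the flow. We need no previous existence theorem for smooth data, no
Kato-Ponce inequality, no estimate above the level $H^s$, and no Bona-Smith
argument.

The ideas behind these steps have the following sources. Strichartz estimates for
the Schr\"odinger group at frequency $N$ on time intervals of length $1/N$ go back
to Burq, G\'erard and Tzvetkov \cite{BGT} and to Staffilani and Tataru \cite{ST}.
Passing to that group through the sign of the frequency is customary for the
one-dimensional BO equation, and the heat semigroup serves as a cutoff in the
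dispersive estimates of Bernicot and Samoyeau \cite{BeSa}. The summation over
short intervals in Corollary \ref{COR} is the argument of Koch and Tzvetkov
\cite{KT} and Kenig and Koenig \cite{KK}, used on tori in \cite{IK,LPRT,BJM}.
Lemma \ref{DC} is due to Friedrichs \cite{F}, and Lemma \ref{EE} is a version for
tails of the usual energy estimate for dyadic blocks. The sequence \eqref{env} is
a frequency envelope in the spirit of Tao \cite{T}; for the use of envelopes and
slowly varying weights to prove continuous dependence, see \cite{KT,IT,ABITZ}.
No result of these papers is assumed below.

Section 2 fixes the notation. Section 3 contains the dispersive estimates and
Section 4 the energy estimates. Theorem \ref{TP} is proved in Section 5.

\section{Notation}

\subsection{} The number $s>3/2$ is fixed throughout. We write $A\lesssim B$ if
$A\leq CB$ with $C$ depending at most on $s$, and $A\sim B$ if
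$A\lesssim B\lesssim A$. Function spaces are over $\T^2$ unless otherwise stated.
The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and
$L^p_TX:=L^p([0,T];X)$.

\subsection{} With $\ox=(x,y)$, $\xi=(m,n)$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we put
$$\widehat f(\xi):=\frac1{2\pi}\int_{\T^2}f(\ox)e^{-i\xi\cdot\ox}\,d\ox,\qquad
\|f\|_{H^s}:=\|\langle\xi\rangle^s\widehat f\,\|_{\ell^2(\Z^2)}.$$
Since $s>1$,
\begin{equation}\label{alg}
\|f\|_{L^\infty}\leq\|\widehat f\,\|_{\ell^1}\lesssim\|f\|_{H^s},\qquad
\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{H^s}.
\end{equation}
The first bound is the Cauchy-Schwarz inequality. The second follows from the
first, from
$\langle\xi\rangle^s\lesssim\langle\xi-\eta\rangle^s+\langle\eta\rangle^s$ and from
Young's inequality. Equations are understood in the sense of distributions. By
\eqref{alg}, a solution of \eqref{BO} in $C([0,T];H^s)$ belongs to
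$C^1([0,T];H^{s-2})$.

\subsection{} $\Pi_N$ is the orthogonal projection onto the frequencies $|\xi|<N$.

\subsection{} Fix a radial $\varphi\in C_0^\infty(\R^2)$ with $0\leq\varphi\leq1$,
$\varphi=1$ for $|\xi|\leq1$ and $\varphi=0$ for $|\xi|\geq2$. Define
$$S_0:=0,\qquad
\widehat{S_jf}(\xi):=\varphi(4^{-j}\xi)\widehat f(\xi)\quad(j\geq1),\qquad
Q_j:=1-S_j\quad(j\geq0).$$
These operators preserve real functions, and $\|Q_jf\|\leq\|f\|$. Let $k$ be the
Schwartz function with $\int_{\R^2}k(p)e^{-ip\cdot\xi}dp=\varphi(\xi)$. For
$j\geq1$,
\begin{equation}\label{conv}
S_jf(\ox)=\int_{\R^2}k_j(p)f(\ox-p)\,dp,\qquad k_j(p):=4^{2j}k(4^jp).
\end{equation}
In particular the $S_j$ are uniformly bounded on $L^\infty$.

\subsection{} For $j\geq1$ the symbol of $Q_j$ lies in $[0,1]$, vanishes if
$4^j\geq|\xi|$, and equals $1$ if $4^j\leq|\xi|/2$. Also $Q_0=1$. Summing a
geometric series for each $\xi$, we get
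\begin{equation}\label{norm}
\|f\|_{H^s}^2\sim\sum_{j\geq0}4^{2js}\|Q_jf\|^2.
\end{equation}

\section{Linear Estimates}

In this section we show that $\nabla u$ is controlled in $L^2_TL^\infty$ as soon
as $s>3/2$. Let $W(t):=e^{-t\HD}$ be the unitary group with symbol
$e^{-it\sgn(m)|\xi|^2}$.

\begin{lemma}\label{STR}
Let $N\geq2$ and $I=[0,1/N]$. If $f=\Pi_Nf$, then
$$\|W(t)f\|_{L^2(I;L^\infty)}\lesssim(\log N)^{1/2}\|f\|.$$
\end{lemma}

The proof needs one fact about the heat semigroup at complex times.

\begin{lemma}\label{HEAT}
Let $N\geq2$, $|\tau|\leq1/N$ and $\zeta=2N^{-2}+i\tau$. Then
$\|e^{\zeta\Delta}h\|_{L^\infty}\lesssim(N^{-2}+|\tau|)^{-1}\|h\|_{L^1}$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}\zeta>0$ we have
$(4\pi\zeta)^{-1}\int_{\R^2}e^{-|p|^2/(4\zeta)}e^{-ip\cdot\xi}dp=e^{-\zeta|\xi|^2}$.
Hence $e^{\zeta\Delta}$ is the convolution on $\T^2$ with
$$\Gamma_\zeta(\ox)=\frac1{4\pi\zeta}\sum_{\nu\in\Z^2}e^{-|\ox+2\pi\nu|^2/(4\zeta)}.$$
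Here $|\zeta|^2\leq4N^{-4}+N^{-2}\leq2N^{-2}=\operatorname{Re}\zeta$, that is,
$\operatorname{Re}(1/\zeta)\geq1$. Therefore
\[
|\Gamma_\zeta(\ox)|\leq\frac1{4\pi|\zeta|}\sum_{\nu\in\Z^2}e^{-|\ox+2\pi\nu|^2/4}
\lesssim\frac1{N^{-2}+|\tau|}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{STR}}
Write $f=f_++f_-+f_0$, where the three terms carry the frequencies with $m>0$,
$m<0$ and $m=0$. Each has $L^2$ norm at most $\|f\|$, and
$$W(t)f=e^{it\Delta}f_++e^{-it\Delta}f_-+f_0.$$
The function $f_0$ has at most $2N+1$ nonzero Fourier coefficients. Thus
$\|f_0\|_{L^\infty}\lesssim N^{1/2}\|f\|$, and
$\|f_0\|_{L^2(I;L^\infty)}\lesssim\|f\|$.

For the other two terms, fix a sign and let $A(t):=e^{(N^{-2}\pm it)\Delta}$, so
that $A(t)A(t')^*=e^{(2N^{-2}\pm i(t-t'))\Delta}$. For bounded measurable $h$ on
$\T^2\times I$, Lemma \ref{HEAT} gives
\begin{align*}
\Big\|\int_IA(t)^*h(t)\,dt\Big\|^2
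&=\int_I\int_I\big(A(t)A(t')^*h(t'),h(t)\big)\,dt\,dt'\\
&\lesssim\int_I\int_I\frac{\|h(t)\|_{L^1}\|h(t')\|_{L^1}}{N^{-2}+|t-t'|}\,dt\,dt'
\leq2\log(1+N)\,\|h\|^2_{L^2(I;L^1)}.
\end{align*}
The last step uses $2ab\leq a^2+b^2$ and
$\int_{-1/N}^{1/N}(N^{-2}+|\tau|)^{-1}d\tau=2\log(1+N)$. By duality,
$$\|A(t)g\|_{L^2(I;L^\infty)}\lesssim(\log N)^{1/2}\|g\|\qquad(g\in L^2).$$
Take $g:=e^{-N^{-2}\Delta}f_\pm$. Then $A(t)g=e^{\pm it\Delta}f_\pm$, and
$\|g\|\leq e\|f\|$ because $f=\Pi_Nf$. \qed

\begin{corollary}\label{COR}
Let $0<T\leq1$, and let $w,F\in C([0,T];H^s)$ satisfy $w_t+\HD w+F_x=0$. Then
$$\|\nabla w\|_{L^2_TL^\infty}\lesssim\|w\|_{L^\infty_TH^s}+T\|F\|_{L^\infty_TH^s}.$$
\end{corollary}

\begin{proof}
Call the right-hand side $B$. For $N=2,4,8,\dots$ let $P_N:=\Pi_N-\Pi_{N/2}$, so
that $\nabla w=\sum_NP_N\nabla w$. Cut $[0,T]$ into $N$ intervals of length $T/N$.
On one of them, say $[a,b]$, Duhamel's formula reads
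$$P_N\nabla w(t)=W(t-a)P_N\nabla w(a)-\int_a^tW(t-t')P_N\nabla F_x(t')\,dt'.$$
By Minkowski's inequality and Lemma \ref{STR},
\begin{align*}
\|P_N\nabla w\|_{L^2([a,b];L^\infty)}
&\lesssim(\log N)^{1/2}\Big(\|P_N\nabla w(a)\|
+\frac TN\|P_N\nabla F_x\|_{L^\infty_TL^2}\Big)\\
&\lesssim(\log N)^{1/2}N^{1-s}B.
\end{align*}
Adding the squares over the $N$ intervals gives
$\|P_N\nabla w\|_{L^2_TL^\infty}\lesssim(\log N)^{1/2}N^{3/2-s}B$. This is summable
over dyadic $N$ because $s>3/2$.
\end{proof}

\section{A Priori Estimates}

We now prove two $L^2$ estimates, one for tails and one for differences. They use
only that $\HD$ is a skew-adjoint Fourier multiplier which preserves real
functions. We begin with Friedrichs' lemma for the commutator
$[S_j,u]f:=S_j(uf)-uS_jf$.

\begin{lemma}\label{DC}
For $u,w\in C^\infty(\T^2)$ we have
$\|[S_j,u]w_x\|\lesssim\|\nabla u\|_{L^\infty}\|w\|$, uniformly in $j\geq1$.
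\end{lemma}

\begin{proof}
By \eqref{conv} and an integration by parts in the first coordinate $p_1$ of $p$,
$$[S_j,u]w_x(\ox)=\int_{\R^2}
\partial_{p_1}\big\{k_j(p)\big(u(\ox-p)-u(\ox)\big)\big\}\,w(\ox-p)\,dp.$$
The factor in front of $w$ has modulus at most
$(|p||\nabla k_j(p)|+|k_j(p)|)\|\nabla u\|_{L^\infty}$. The integral of
$|p||\nabla k_j|+|k_j|$ is finite and independent of $j$, so Minkowski's
inequality finishes the proof.
\end{proof}

For real $u_0\in H^s$ and an integer $K\geq1$, consider the Galerkin system
\begin{equation}\label{GAL}
u_t+\HD u+\Pi_K(uu_x)=0,\qquad u(0)=\Pi_Ku_0.
\end{equation}
This is an ordinary differential equation with a polynomial vector field, in the
finite-dimensional space of real functions $u=\Pi_Ku$. It conserves $\|u\|$,
since $(\HD u,u)=(uu_x,u)=0$. Hence it has a unique global solution, which we
denote by $u^K$.

\begin{lemma}\label{EE}
There is an absolute constant $C_0\geq1$ such that $u=u^K$ satisfies
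$$\|Q_ju(t)\|\leq\|Q_ju_0\|
+C_0\int_0^t\|\nabla u(t')\|_{L^\infty}\|Q_{j-1}u(t')\|\,dt'
\qquad(j\geq1,\ t\geq0).$$
\end{lemma}

\begin{proof}
Put $v:=S_{j-1}u$, $w:=Q_{j-1}u$ and $z:=Q_ju$. Then $u=v+w$ and
$uu_x=vv_x+wv_x+uw_x$. The frequencies of $v$ satisfy $|\xi|\leq4^j/2$, so
$Q_jv=Q_j(vv_x)=0$. It follows that $z=Q_jw$ and
$$Q_j(uu_x)=Q_j(wv_x)+uz_x-[S_j,u]w_x.$$
Apply $Q_j$ to \eqref{GAL} and take the inner product with $z$. Since $\Pi_Kz=z$,
$$\frac12\frac d{dt}\|z\|^2
=-(Q_j(wv_x),z)+\frac12(u_xz,z)+([S_j,u]w_x,z)
\leq C_0\|\nabla u\|_{L^\infty}\|w\|\,\|z\|.$$
Here we used $\|v_x\|_{L^\infty}\lesssim\|u_x\|_{L^\infty}$ for the first term,
$\|z\|\leq\|w\|$ for the second, and Lemma \ref{DC} for the third. Divide by
$(\|z\|^2+\epsilon)^{1/2}$, integrate in time and let $\epsilon\to0$. The result
follows because $\|z(0)\|\leq\|Q_ju_0\|$.
\end{proof}

In the second estimate we allow an error $r(u):=u_t+\HD u+uu_x$, so that it
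applies to Galerkin solutions as well as to exact ones.

\begin{lemma}\label{DIF}
Let $u,v\in C([0,T];H^s)$ be real, with $u_x,v_x\in L^1_TL^\infty$ and
$r(u),r(v)\in C([0,T];L^2)$. Then
$$\|u-v\|_{L^\infty_TL^2}\leq
\exp\big(\tfrac14\|u_x+v_x\|_{L^1_TL^\infty}\big)
\big(\|u(0)-v(0)\|+\|r(u)-r(v)\|_{L^1_TL^2}\big).$$
\end{lemma}

\begin{proof}
With $z:=u-v$ and $b:=u+v$ we have $z_t+\HD z+\frac12(bz)_x=r(u)-r(v)$. Thus
$z\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$, and we may pair the equation with $z$.
The term $\HD z$ contributes zero. Since $b,z\in H^1\cap L^\infty$, we may also
integrate by parts, and we obtain
$$\frac12\frac d{dt}\|z\|^2=-\frac14(b_xz,z)+(r(u)-r(v),z)
\leq\Big(\frac14\|b_x\|_{L^\infty}\|z\|+\|r(u)-r(v)\|\Big)\|z\|.$$
Cancel one factor $\|z\|$ as in the previous proof and apply Gronwall's
inequality.
\end{proof}

\section{Proof of Theorem \ref{TP}}

For $f\in H^s$ and $j\geq0$ define
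\begin{equation}\label{env}
\gamma_j(f):=\sum_{l=0}^j2^{l-j}\,4^{ls}\|Q_lf\|.
\end{equation}
Young's inequality with \eqref{norm}, and the triangle inequality, give
respectively
\begin{equation}\label{env2}
\sum_{j\geq0}\gamma_j(f)^2\lesssim\|f\|_{H^s}^2,\qquad
\gamma_j(g)\leq\gamma_j(f)+\gamma_j(g-f).
\end{equation}
We first show that $\gamma_j(u_0)$ bounds the tails of $u^K$ on a time interval
that does not depend on $K$.

\begin{lemma}\label{UNI}
There is $c_s\in(0,1]$ such that, if $\|u_0\|_{H^s}\leq R$ and
$T=c_s(1+R)^{-2}$, then every $u=u^K$ satisfies
$\|\nabla u\|_{L^1_TL^\infty}\leq1$ and
\begin{equation}\label{tail}
4^{js}\|Q_ju\|_{L^\infty_TL^2}\leq\gamma_j(u_0)\qquad\text{for all }j\geq0.
\end{equation}
In particular, $\|u\|_{L^\infty_TH^s}\lesssim R$.
\end{lemma}

\begin{proof}
Let $\delta:=(2\cdot4^sC_0)^{-1}<1$ and
$G(t):=\int_0^t\|\nabla u(t')\|_{L^\infty}dt'$. As $G$ is continuous and $G(0)=0$,
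there is a largest $\tau\in(0,T]$ with $G(\tau)\leq\delta$. Put
$a_j:=4^{js}\|Q_ju\|_{L^\infty_\tau L^2}$. The conservation of $\|u\|$ and Lemma
\ref{EE} give
$$a_0\leq\|u_0\|,\qquad a_j\leq4^{js}\|Q_ju_0\|+\tfrac12a_{j-1}\quad(j\geq1).$$
By induction, $a_j\leq\gamma_j(u_0)$. Hence $\|u\|_{L^\infty_\tau H^s}\lesssim R$,
by \eqref{norm} and \eqref{env2}. Now apply Corollary \ref{COR} on $[0,\tau]$ with
$F=\frac12\Pi_K(u^2)$, and use \eqref{alg}:
$$G(\tau)\leq\tau^{1/2}\|\nabla u\|_{L^2_\tau L^\infty}
\leq C_1T^{1/2}(R+TR^2)\leq2C_1c_s^{1/2},$$
where $C_1$ depends only on $s$. Choose $c_s\in(0,1]$ with $2C_1c_s^{1/2}<\delta$.
Then $G(\tau)<\delta$, and the maximality of $\tau$ forces $\tau=T$.
\end{proof}

Under \eqref{tail}, closeness in $L^2$ implies closeness in $H^s$. To state this,
set $\varepsilon_J(f):=(\sum_{j>J}\gamma_j(f)^2)^{1/2}$. By \eqref{env2},
$\varepsilon_J(f)\to0$ as $J\to\infty$.

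\begin{lemma}\label{UP}
Suppose that $u$ satisfies \eqref{tail}, and that $v$ satisfies \eqref{tail} with
$v_0\in H^s$ in place of $u_0$. Then, for every integer $J\geq0$,
$$\|u-v\|_{L^\infty_TH^s}\lesssim
4^{Js}\|u-v\|_{L^\infty_TL^2}+\varepsilon_J(u_0)+\|u_0-v_0\|_{H^s}.$$
\end{lemma}

\begin{proof}
Apply \eqref{norm} to $u(t)-v(t)$. For $j\leq J$ use $\|Q_j(u-v)\|\leq\|u-v\|$. For
$j>J$ use
$$4^{js}\|Q_j(u-v)\|\leq\gamma_j(u_0)+\gamma_j(v_0)
\leq2\gamma_j(u_0)+\gamma_j(v_0-u_0),$$
and sum the squares with the help of \eqref{env2}.
\end{proof}

\subsection{End of the proof of Theorem \ref{TP}}
Let $\|u_0\|_{H^s}\leq R$, and let $T$ be as in Lemma \ref{UNI}.

\medskip\noindent\emph{Existence.}
We have $r(u^K)=\frac12(1-\Pi_K)\partial_x\big((u^K)^2\big)$. By \eqref{alg} and
Lemma \ref{UNI},
$$\|r(u^K)\|_{L^\infty_TL^2}\lesssim K^{1-s}R^2\longrightarrow0
\qquad(K\to\infty).$$
Also $\Pi_Ku_0\to u_0$ and $\|\nabla u^K\|_{L^1_TL^\infty}\leq1$. Lemma \ref{DIF}
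therefore shows that $(u^K)$ is a Cauchy sequence in $C([0,T];L^2)$. Lemma
\ref{UP} with $v_0=u_0$ then gives
$$\limsup_{K,K'\to\infty}\|u^K-u^{K'}\|_{L^\infty_TH^s}\lesssim\varepsilon_J(u_0)
\qquad\text{for every }J.$$
So $u^K$ converges in $C([0,T];H^s)$ to a real function $u$ with $u(0)=u_0$. By
\eqref{alg} we can pass to the limit in the equation and get $r(u)=0$. The limit
inherits \eqref{tail} and the bound $\|u\|_{L^\infty_TH^s}\lesssim R$.

\medskip\noindent\emph{Integrability and uniqueness.}
Let $0<T'\leq T$, let $u\in C([0,T'];H^s)$ be any solution, and put
$M:=\|u\|_{L^\infty_{T'}H^s}$. Corollary \ref{COR} with $F=u^2/2$, together with
\eqref{alg}, gives
\begin{equation}\label{auto}
\|u\|_{L^2_{T'}L^\infty}+\|\nabla u\|_{L^2_{T'}L^\infty}\lesssim M+M^2.
\end{equation}
This is the integrability asserted in the theorem. It also shows that Lemma
\ref{DIF} applies to any two solutions in $C([0,T'];H^s)$. If they have the same
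datum, they coincide.

\medskip\noindent\emph{Continuous dependence.}
Let $u$ and $v$ be the solutions with data $u_0$ and $v_0$ in the ball of radius
$R$. By \eqref{auto} and Lemma \ref{DIF},
$\|u-v\|_{L^\infty_TL^2}\leq C_R\|u_0-v_0\|$, where $C_R$ depends only on $R$ and
$s$. Lemma \ref{UP} yields
$$\|u-v\|_{L^\infty_TH^s}\lesssim(1+4^{Js}C_R)\|u_0-v_0\|_{H^s}+\varepsilon_J(u_0).$$
Letting first $v_0\to u_0$ in $H^s$ and then $J\to\infty$, we conclude that
$v\to u$ in $C([0,T];H^s)$. \qed

\end{document}
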